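\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\medskip}
\newtheorem{thm}{Theorem}

\title[Optimal order of regularization on Wiener chaoses]{The optimal order of regularization along central convergence on Wiener chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ have variance one and lie in a Wiener chaos of any order. We prove that $\Gamma[F,F]$, the squared norm of its Malliavin derivative, has negative moments of every order $q<\frac{3}{2\kappa_4(F)}$, with dimension-free bounds. The constant $\frac32$ is valid in all chaoses, and in no chaos of order at least two can it be replaced by a number larger than $6$. For small $\kappa_4(F)$, Poly had reached $q<\frac34$ in the third chaos, and Herry, Malicet and Poly every $q$ in every chaos, below an unspecified threshold depending on $q$ and on the chaos. We also obtain the corresponding smoothness of densities and a multivariate statement.

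\smallskip

The proof turns a failure of the small ball estimate into a variety of complex jets of small codimension. On this variety we build a martingale whose value at each point of the unit circle is a Brownian motion, and we conclude with the Schwarz lemma. A second, elementary argument gives fully explicit bounds, at the cost of an exponent which deteriorates with the order of the chaos.
\end{abstract}

\maketitle

\section{The case of a general Wiener chaos}

Fix $d\ge2$ and let $F$ belong to the Wiener chaos $\W_d=\operatorname{Ker}(\mathbf L+d\,\mathbf{Id})$, where $\mathbf L$ is the Ornstein--Uhlenbeck operator. Our reference for Wiener chaoses and for the square field operator $\Gamma$ is \cite{NP}. When $\E(F^2)=1$, the cumulant $\kappa_4(F)=\E(F^4)-3$ is positive and measures how far $F$ is from being Gaussian. We ask how many negative moments of $\Gamma[F,F]$ a given value of $\kappa_4(F)$ guarantees. Set
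\[
c_d=\frac{3d^2(d-1)}{(d^2-2d+2)(2d-3)},
\]
so that $c_2=6$, $c_3=\frac{18}5$ and $c_d>\frac32$ for every $d$.

\begin{thm}\label{main}
Let $d\ge2$, $\kappa>0$ and $0<q<c_d/\kappa$. There is a constant $C=C(d,\kappa,q)$ such that, for every $F\in\W_d$ with $\E(F^2)=1$,
\[
\kappa_4(F)\le\kappa\ \Rightarrow\ \E\big(\Gamma[F,F]^{-q}\big)\le C .
\]
Conversely, for every $d\ge 2$ and $c>6$ there are $F\in\W_d$ with variance one and arbitrarily small $\kappa_4(F)$ such that $\E\big(\Gamma[F,F]^{-c/\kappa_4(F)}\big)=\infty$.
\end{thm}

The Carbery--Wright inequality \cite{CW} gives the range $q<\frac1{2d-2}$ with no assumption on $\kappa_4(F)$. Poly \cite{Po} showed that a small fourth cumulant enlarges this range. In $\W_2$ he obtained $q<\frac p2$ when $\kappa_4(F)<24/(2^p(p+1)!)$, and in $\W_3$ he obtained any $q<\frac34$ when $\kappa_4(F)$ is small enough. The strongest earlier result known to us is the superconvergence theorem of Herry, Malicet and Poly \cite[Theorem 3]{HMP}: for all $d$ and $q$, the moment of order $-q$ is bounded once $\kappa_4(F)$ is below some threshold depending on $d$ and $q$. They give no value for this threshold, and the problem of making their constants explicit is raised in \cite[\S1.3.1]{HMP}. The later works \cite{ENP,CCL} find the optimal rate of convergence of the densities far enough along a sequence, which is a different question.

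Theorem \ref{main} shows that the threshold is of order exactly $1/q$, uniformly in $d$. The best constant is $6$ for $d=2$. For $d\ge3$ we locate it in $[c_d,6]$, hence within a factor $4$. We expect it to be $6$, but we have not proved this. Our argument gives no value for $C$; explicit constants are the subject of Section \ref{secexpl}.

Several ideas below are borrowed. Integrability exponents were related to jet spaces by Musta\c t\u a \cite{Mu}. The device of confining a martingale to a complex variety comes from Klartag \cite{Kl}. The subspace which drives our martingale is the wandering subspace of the Beurling--Lax--Halmos theorem \cite{Ha}. Gaussian matrices are used to reduce the dimension, in another way, in \cite{HMP}.

\begin{proof}
\leavevmode
\step{Step 0) Notation and reduction to a small ball estimate}

Any $F$ as above is an $L^2$ limit of normalized elements of $\W_d$ depending on finitely many Gaussian variables. Along such a sequence $\kappa_4$ converges, and $\Gamma$ converges in $L^1$. The condition $q<c_d/\kappa$ is open in $\kappa$, so by Fatou's lemma we may assume that $F=F(X)$ with $X$ standard Gaussian in $\R^D$. Then $\Gamma[F,F]=|\nabla F|^2$. No constant will depend on $D$.

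Throughout, $\zeta$ is a standard complex Gaussian vector of the appropriate dimension, with $\E|\zeta_j|^2=1$. For a nonzero vector valued homogeneous polynomial $v$ of degree $m\ge1$, put
\[
\|v\|^2=\E|v(\zeta)|^2,\qquad \sigma(v)=\frac{\Var\big(|v(\zeta)|^2\big)}{\|v\|^4}.
\]
A vector $V=V(X)$ with coordinates in $\W_m$ is recovered from its leading form $v$ by $V(x)=\E\,v(x+iX')$, where $X'$ is a copy of $X$. Moreover $\E|V|^2=\|v\|^2$. We shall prove the following statement.

\smallskip
\noindent\textbf{(A)} \emph{Let $m\ge1$, $\sigma_0>0$ and $0<p<1/\sigma_0$. There is $C=C(m,\sigma_0,p)$ such that, if $\|v\|=1$ and $\sigma(v)\le\sigma_0$, then $\PP(|V|\le\epsilon)\le C\epsilon^p$ for all $\epsilon>0$.}
\smallskip

Tensors carry their Euclidean norm. We shall often use the following consequence of the Cauchy--Schwarz inequality: a complete contraction of tensors, none of which is contracted with itself, is bounded by the product of their norms.

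\step{Step 1) Bounding $\sigma$ by the fourth cumulant}

Write $F=I_d(T)/\sqrt{d!}$ with $T$ symmetric and $|T|=1$. For $1\le r\le d-1$ let
\[
a_r=\binom dr^2|T\otimes_rT|^2,\qquad b_r=\binom dr^2\binom{2d-2r}{d-r}|T\,\tilde\otimes_r\,T|^2 ,
\]
and note that $a_r=a_{d-r}$. By \cite[Lemma 5.2.4]{NP},
\begin{equation}\label{kappa}
\kappa_4(F)=\sum_{r=1}^{d-1}(a_r+b_r)=\frac3d\sum_{r=1}^{d-1}r\,b_r .
\end{equation}
Hence $\sum b_r\ge\frac d{3(d-1)}\kappa_4(F)$, and so $\sum a_r\le\frac{2d-3}{3(d-1)}\kappa_4(F)$.

Take $m=d-1$ and $V=\nabla F/\sqrt d$. Its leading form is $v(z)=T(z,\dots,z,\cdot)/\sqrt{m!}$, and $\|v\|=1$. Wick's formula gives $\E|v(\zeta)|^4=\sum_{r=0}^m\binom mr^2|T\otimes_rT|^2$, where the term $r=0$ equals $1$. Since $\binom mr=(1-\frac rd)\binom dr$,
\[
\sigma(v)=\frac12\sum_{r=1}^{d-1}\Big(\big(1-\tfrac rd\big)^2+\big(\tfrac rd\big)^2\Big)a_r
\le\frac{(d-1)^2+1}{2d^2}\sum_{r=1}^{d-1}a_r\le\frac{\kappa_4(F)}{2c_d}.
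\]
The first assertion of the theorem thus follows from (A), applied with $\sigma_0=\kappa/(2c_d)$ and $2q<p<1/\sigma_0$.

\step{Step 2) A martingale on a variety of jets}

This step and the next one prove an algebraic statement.

\smallskip
\noindent\textbf{(B)} \emph{Let $P_s:\C^N\to\C^n$ and $\phi_s:\C^N\to\C^N$ be polynomial maps of bounded degree whose coefficients are convergent power series in $s$. Assume that $\deg P_s\le m$ and that the part $v$ of degree $m$ of $P_0$ is nonzero. Assume also that all coefficients of $P_s\circ\phi_s$ are $O(s^\ell)$, with $\ell\ge1$, and that $\det\phi_s'(0)$ vanishes at $s=0$ to a finite order $A\ge0$. Then $\ell\le A\,\sigma(v)$.}
\smallskip

Let $\mathcal P_k$ be the space of $\C^N$-valued polynomials in $s$ of degree at most $k$, with the inner product of $L^2$ of the unit circle (normalized measure). We identify $\mathcal P_{\ell-1}$ with $(\C[s]/s^\ell)^N$ and consider the polynomial map
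\[
\Psi:\mathcal P_{\ell-1}\to\mathcal P_{\ell-1},\qquad \Psi(y)=\phi_s(y(s))\bmod s^\ell .
\]
Let $\mathcal C$ be the Zariski closure of its image. It is irreducible, and every $c\in\mathcal C$ satisfies $P_s(c(s))=O(s^\ell)$.

The differential $\Psi'(y)$ is the multiplication by the matrix $\phi'_s(y(s))$ modulo $s^\ell$. Its range is therefore stable under multiplication by $s$ modulo $s^\ell$. At $y=0$ this range has codimension at most $A$, by the Smith normal form. The dimension of $\mathcal C$ is the maximal rank of $\Psi'$, so $\operatorname{codim}\mathcal C\le A$.

The points $y$ at which $\Psi'(y)$ has maximal rank and $\Psi(y)$ is a smooth point of $\mathcal C$ form a nonempty Zariski open set. Its image is constructible and dense in $\mathcal C$, so it contains a nonempty set $\mathcal C^\circ=\mathcal C\cap\{g\neq0\}$, with $g$ a polynomial. At each $c\in\mathcal C^\circ$, the tangent space $E_c\subset\mathcal P_{\ell-1}$ is the range of some $\Psi'(y)$. In particular
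\[
sE_c\subset M_c:=E_c\oplus s^\ell\C^N\subset\mathcal P_\ell .
\]
Here $M_c$ is the tangent space of the complex manifold $\mathcal M=\mathcal C^\circ+s^\ell\C^N\subset\mathcal P_\ell$. For $c\in\mathcal M$, the objects $E_c$, $M_c$, $g(c)$ are those attached to $c\bmod s^\ell$.

Let $\Pi_c$ be the orthogonal projection of $\mathcal P_\ell$ onto $M_c\ominus sE_c$, and let $Q_c$ be the one onto $\mathcal P_{\ell-1}\ominus E_c$. Both are smooth in $c$, and $Q_c$ has rank at most $A$. Denote by $e_s:\mathcal P_\ell\to\C^N$ the evaluation at $s$, and set $W_c(s)=e_sQ_ce_s^*$. Multiplication by $s$ is an isometry, hence
\begin{equation}\label{kernel}
\begin{aligned}
e_s\Pi_ce_s^*&=\Big(\sum_{j\le\ell}|s|^{2j}I-W_c(s)\Big)-|s|^2\Big(\sum_{j<\ell}|s|^{2j}I-W_c(s)\Big)\\
&=I-(1-|s|^2)W_c(s).
\end{aligned}
\end{equation}

Let $B$ be a standard complex Brownian motion in $\mathcal P_\ell$. We claim that the equation
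\[
dc_t=\Pi_{c_t}\,dB_t,\qquad c_0\in\mathcal M,
\]
has a solution staying in $\mathcal M$ for all times. In a holomorphic chart $c=\psi(u)$ of $\mathcal M$, solve $du=\psi'(u)^{-1}\Pi_{\psi(u)}dB$. The noise enters complex linearly, so It\^o's formula for holomorphic functions has no second order term, and $\psi(u)$ is a local solution. These local solutions patch together until the time $\tau$ at which the process has left every compact subset of $\mathcal M$. If $\tau<\infty$, then $c_t$ converges as $t\uparrow\tau$, because $\Pi$ is bounded. The limit lies in $\overline{\mathcal M}\setminus\mathcal M$, so $g(c_t)\to0$. But $g(c_t)$ is a time-changed planar Brownian motion started away from $0$, and almost surely it does not converge to $0$. Thus $\tau=\infty$.

We now make the process stationary. Put $Z_t=c_t/\sqrt t$. By the Burkholder--Davis--Gundy inequality, $\limsup_{t\to\infty}\E|Z_t|^k\le C(k,N,\ell)$ for every $k$. On $\C^N$ write
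\[
\mathcal L=\sum_j\Big(\partial_j\bar\partial_j-\tfrac12z_j\partial_j-\tfrac12\bar z_j\bar\partial_j\Big),\qquad
W\!:\!\partial\bar\partial H=\sum_{j,k}W_{jk}\,\partial_j\bar\partial_kH .
\]
For every polynomial $H$ in $(z,\bar z)$ and $|s|\le1$, It\^o's formula and \eqref{kernel} give
\begin{equation}\label{ito}
t\frac{d}{dt}\E H(Z_t(s))=\E\Big(\mathcal LH(Z_t(s))-(1-|s|^2)\,W_{c_t}(s)\!:\!\partial\bar\partial H(Z_t(s))\Big).
\end{equation}
Average the law of $(Z_t,Q_{c_t})$ against $dt/(t\log t_1)$ on $[1,t_1]$, and take a weak limit along a sequence $t_1\to\infty$. The average of the left side of \eqref{ito} tends to $0$.

For $0<\delta\le1$, the maps $(P_{\delta s},\phi_{\delta s})$ satisfy the hypotheses of (B) with the same $v,\ell,A$. We perform the whole construction for these maps, and take a second weak limit along a sequence $\delta\to0$. The moment bounds give tightness and uniform integrability in both limits.

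We obtain a random $Z\in\mathcal P_\ell$ with all moments finite, and a random orthogonal projection $Q$ of rank at most $A$ with range in $\mathcal P_{\ell-1}$. With $W(s)=e_sQe_s^*$, they satisfy, for all $H$ and $|s|\le 1$,
\begin{equation}\label{stat}
\E\,\mathcal LH(Z(s))=(1-|s|^2)\,\E\big(W(s)\!:\!\partial\bar\partial H(Z(s))\big).
\end{equation}
Furthermore
\begin{equation}\label{vanish}
v(Z(s))=O(s^\ell)\quad\text{almost surely.}
\end{equation}
Indeed, the first $\ell$ Taylor coefficients of $t^{-m/2}P_{\delta s}(\sqrt t\,Z_t(s))$ vanish. As functions of $Z_t$, they converge locally uniformly to those of $v(Z_t(s))$ when $t\to\infty$ and then $\delta\to0$.

\step{Step 3) The Schwarz lemma and the proof of (B)}

Assume $\|v\|=1$, as we may, and set $U=|v|^2$. The complex Hermite polynomials $H_{\alpha\beta}$ are orthogonal for the law of $\zeta$, with squared norm $\alpha!\beta!$. They satisfy
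\[
\mathcal LH_{\alpha\beta}=-\tfrac{|\alpha|+|\beta|}2H_{\alpha\beta},\qquad
\partial_j\bar\partial_kH_{\alpha\beta}=\alpha_j\beta_kH_{\alpha-1_j,\beta-1_k},
\]
where $1_j$ is the $j$-th unit multi-index. In particular, \eqref{stat} shows that $Z(s)$ has the same moments as $\zeta$ when $|s|=1$.

Since $U(e^{i\theta}z)=U(z)$, we have $U=1+\sum_{k=1}^mU_k$, where $U_k$ is a combination of the $H_{\alpha\beta}$ with $|\alpha|=|\beta|=k$. Choose $H=\sum_kU_k/k$. Then
\begin{equation}\label{poisson}
\mathcal LH=1-U,\qquad \E|\partial\bar\partial H(\zeta)|^2=\sum_{k=1}^m\E\,U_k(\zeta)^2=\sigma(v).
\end{equation}

Let $\langle\cdot\rangle_\rho$ denote the expectation followed by the average over the circle $|s|=\rho$. By \eqref{vanish} and Parseval's identity, for $\rho<1$,
\[
\langle U(Z)\rangle_\rho\le\rho^{2\ell}\langle U(Z)\rangle_1=\rho^{2\ell}.
\]
Together with \eqref{stat} and \eqref{poisson}, this gives $1-\rho^{2\ell}\le(1-\rho^2)\langle W\!:\!\partial\bar\partial H(Z)\rangle_\rho$. Dividing by $1-\rho^2$ and letting $\rho\to1$, we get
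\[
\ell\le\langle W\!:\!\partial\bar\partial H(Z)\rangle_1\le\big\langle\Tr W^2\big\rangle_1^{1/2}\,\sigma(v)^{1/2}.
\]
On the unit circle $0\le W(s)\le\ell I$, because $Q$ is dominated by the projection onto $\mathcal P_{\ell-1}$. The average of $\Tr W(s)$ over this circle is the rank of $Q$. Hence $\langle\Tr W^2\rangle_1\le\ell A$, and (B) follows.

\step{Step 4) Real sublevel sets in a fixed dimension}

Fix $N,n,m$ and $\sigma_1>0$. Let $\mathcal K$ be the set of polynomial maps $P:\R^N\to\R^n$ of degree $m$ whose leading form satisfies $\|v\|=1$ and $\sigma(v)\le\sigma_1$, and whose other coefficients have norm at most $1$. This set is compact and semialgebraic.

\smallskip
\noindent\textbf{(C)} \emph{For $0<p<1/\sigma_1$ there is $C$ such that, for all $P\in\mathcal K$ and $\epsilon>0$, the set $S=\{x\in[-1,1]^N:|P(x)|\le\epsilon\}$ has volume at most $C\epsilon^p$.}
\smallskip

We use two results of real algebraic geometry.
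\begin{itemize}
\item The Yomdin--Gromov lemma \cite{Bu,BN}. For every $r$, the set $S$ is the union of at most $K=K(N,m,r)$ images of $\mathcal C^r$ maps $\psi:(0,1)^k\to\R^N$, $k\le N$, whose partial derivatives of order at most $r$ are bounded by $1$.
\item The curve selection lemma \cite[Proposition 8.1.13]{BCR}. Any point in the closure of a semialgebraic set is the value at $0$ of a real analytic curve which lies in the set for small $s>0$.
\end{itemize}

Suppose that (C) fails. Then there are arbitrarily small $\epsilon$, and $P\in\mathcal K$, with $\vol(S)\ge\epsilon^p$. Pick $\eta>0$ such that $p'=p+(N+1)\eta$ is rational and smaller than $1/\sigma_1$. Pick an integer $r\ge\max(2,1/\eta)$. By the area formula, one of the maps $\psi$ has $k=N$ and satisfies $|\det\psi'(u)|\ge\epsilon^p/K$ at some point $u$.

Let $h=\epsilon^\eta$, which is less than $\frac12$ for small $\epsilon$. Some unit cube $J$ with a vertex at $0$ and sides along the axes satisfies $u+hJ\subset(0,1)^N$. Let $\phi$ be the Taylor polynomial of degree $r-1$ at $0$ of $y\mapsto\psi(u+hy)$. On $J$ it differs from this map by $O(h^r)=O(\epsilon)$. The elements of $\mathcal K$ are uniformly Lipschitz on bounded sets, so $|P\circ\phi|=O(\epsilon)$ on $J$. By equivalence of norms on polynomials of bounded degree, we obtain, for small $\epsilon$ and a fixed constant $C_0$:
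\begin{itemize}
\item $P\in\mathcal K$, $\deg\phi<r$, and the coefficients of $\phi$ are bounded by $1$;
\item the coefficients of $P\circ\phi$ are bounded by $C_0\epsilon$;
\item $|\det\phi'(0)|\ge h^N\epsilon^p/K\ge\epsilon^{p'}$.
\end{itemize}

The triples $(\epsilon,P,\phi)$ with $0<\epsilon\le1$ which satisfy the first two conditions and $|\det\phi'(0)|\ge\epsilon^{p'}$ form a bounded semialgebraic set. Its closure meets $\{\epsilon=0\}$. Curve selection yields an analytic curve $(\epsilon(s),P_s,\phi_s)$ which lies in this set for small $s>0$, with $\epsilon(0)=0$ and $P_0\in\mathcal K$. Let $\ell\ge1$ be the order of vanishing of $\epsilon(s)$. Then $P_s\circ\phi_s=O(s^\ell)$, and $\det\phi_s'(0)$ has order $A\le p'\ell$. Now (B) gives $\ell\le p'\ell\sigma_1<\ell$, a contradiction.

\step{Step 5) Removing the dimension: the proof of (A)}

Choose $\sigma_1>\sigma_0$ and $p_1$ with $p<p_1<1/\sigma_1$. Let $X_j,X_j'$, $j\ge1$, be independent standard Gaussian vectors of $\R^D$, and let $\E'$ integrate the $X'_j$ only. For $y\in\C^M$ define
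\[
V_X(y)=\E'\,v\Big(\sum_{j\le M}y_j(X_j+iX_j')\Big).
\]
This is a random homogeneous polynomial of degree $m$ in $y$, with real coefficients. For real $y\ne0$ it equals $|y|^mV(\sum_jy_jX_j/|y|)$, which has the law of $|y|^mV$. For complex $y$ we have
\begin{equation}\label{wick}
\begin{aligned}
\E|V_X(y)|^2&=|y|^{2m},\\
\E|V_X(y)|^4&\le(1+\sigma_0)|y|^{4m}+C_m|y|^{4m-4}\Big|\sum_jy_j^2\Big|^2 .
\end{aligned}
\end{equation}
To see this, apply Wick's formula. No factor is paired with itself. An edge between a conjugated and an unconjugated factor has weight $|y|^2$, and any other edge has weight $\sum y_j^2$ or its conjugate. In the fourth moment, the diagrams having only edges of the first kind add up to $|y|^{4m}\E|v(\zeta)|^4$. Each of the other diagrams has at least two edges of the second kind, and its contraction is bounded by $1$.

We first take $M=N$ and show that $V_X$ is a good polynomial with probability bounded below. Let
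\[
\alpha=N^{-m}\E_\zeta|V_X(\zeta)|^2,\qquad\beta=N^{-2m}\E_\zeta|V_X(\zeta)|^4,
\]
where $\E_\zeta$ integrates $\zeta\in\C^N$ only. By \eqref{wick}, $\E\alpha\ge1$ and $\E\beta\le1+\sigma_0+O(1/N)$, uniformly in $v$. Put $\eta=(\sigma_1-\sigma_0)/4$ and $\Delta=(1+\sigma_1)\alpha^2-\beta$. We fix $N=N(m,\sigma_0,\sigma_1)$ so large that $\E\Delta\ge2\eta$.

Since $\beta\ge\alpha^2$, we have $\Delta\le\sigma_1\alpha^2$. Also, $\alpha$ is a Gaussian polynomial of degree at most $2m$ with $\E\alpha^2\le\E\beta$, so $\E\alpha^4$ is bounded by hypercontractivity. Hence
\[
\eta\le\E\big(\Delta\mathbf 1_{\{\Delta\ge\eta\}}\big)\le\sigma_1(\E\alpha^4)^{1/2}\,\PP(\Delta\ge\eta)^{1/2}.
\]
Consequently there are $\pi_0,b\in(0,1)$, depending only on $m,\sigma_0,\sigma_1$, such that with probability at least $\pi_0$,
\begin{equation}\label{good}
\sigma(V_X)\le\sigma_1\quad\text{and}\quad\|V_X\|\ge b .
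\end{equation}

Now take $M=NL$ and split the coordinates of $y$ into $L$ blocks of length $N$. The restrictions of $V_X$ to the $L$ coordinate subspaces are independent copies of the polynomial just studied. Outside an event of probability $(1-\pi_0)^L$, one of them satisfies \eqref{good}. Call the first such restriction $w$, and its block the good block.

By the first identity in \eqref{wick}, each of the at most $M^m$ coefficients of $V_X$ has second moment at most $m!$. By hypercontractivity, for any $k$ and $R\ge1$, the sum of their norms is at most $R$ outside an event of probability $C_kM^{mk}R^{-k}$.

Fix $(X_j)$ outside these two events, and fix the coordinates of $y$ outside the good block in $[-1,1]$. In the $N$ remaining variables, $V_X$ is a polynomial $P$ with leading form $w$ and coefficients bounded by $R$. These coefficients span a space of dimension at most $n=\binom{N+m}m$, so after an isometry $P$ takes its values in $\R^n$. With $R'=R/b$, the map $x\mapsto P(R'x)/(R'^m\|w\|)$ belongs to $\mathcal K$. Thus (C) gives, for all $\epsilon'>0$,
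\[
\vol\{x\in[-1,1]^N:|P(x)|\le\epsilon'\}\le CR^N\epsilon'^{\,p_1}.
\]

Finally let $Y$ be uniform on $[-1,1]^M$ and independent of $(X_j)$. The vector $V_X(Y)/|Y|^m$ has the law of $V$, and $|Y|^2\le M$. Therefore
\[
\PP(|V|\le\epsilon)\le(1-\pi_0)^L+C_kM^{mk}R^{-k}+CR^N\big(M^{m/2}\epsilon\big)^{p_1}.
\]
For $\epsilon\le\frac12$, take for $L$ the integer part of a large multiple of $\log(1/\epsilon)$, take $R=\epsilon^{-(p_1-p)/(2N)}$, and take $k$ large. Each term is then $O(\epsilon^p)$, which proves (A).

\step{Step 6) Optimality}

Consider the element $G=n^{-1/2}\sum_{j\le n}X_{j,1}\cdots X_{j,d-1}$ of $\W_{d-1}$, built on independent standard Gaussian variables. It satisfies $\E G^4=3+\eta$ with $\eta=(3^{d-1}-3)/n$. The polynomial $G$ has a zero at which its gradient does not vanish. So there are $K,c_0>0$ such that $\PP(|G|\le\epsilon,\ \Gamma[G,G]\le K)\ge c_0\epsilon$ for small $\epsilon$.

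Take independent copies $G_1,\dots,G_r$ of $G$ and further independent standard Gaussian variables $Y_1,\dots,Y_r$. Then
\begin{equation}\label{example}
F=\frac1{\sqrt r}\sum_{i\le r}Y_iG_i\in\W_d,\qquad \E(F^2)=1,\qquad\kappa_4(F)=\frac{6+3\eta}r .
\end{equation}
Since $\Gamma[F,F]=\frac1r\sum_i(G_i^2+Y_i^2\,\Gamma[G_i,G_i])$, the probability of $\{\Gamma[F,F]\le\epsilon^2\}$ is at least a constant times $\epsilon^{2r}$. Hence $\E(\Gamma[F,F]^{-r})=\infty$. It remains to choose $n$ with $6+3\eta\le c$, and $r$ large.
\end{proof}

The bound $1/\sigma_0$ in (A) is the best possible for every $m$. With $m=d-1$, the vector $(G_1,\dots,G_r)/\sqrt r$ has $\sigma=\frac1r\big(1+\frac{2^m-2}n\big)$, and its small ball probability is at least a constant times $\epsilon^r$. The gap between $c_d$ and $6$ can therefore not be closed by improving (A).

\section{Multivariate case and smoothness of the density}

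We now take $F=(F_1,\dots,F_n)$, $n\ge1$, with coordinates in $\W_d$ and identity covariance matrix. Let $\lambda$ be the smallest eigenvalue of the Malliavin matrix $(\Gamma[F_i,F_j])_{i,j}$. The determinant of this matrix is at least $\lambda^n$.

\begin{thm}\label{multi}
Assume that $\kappa_4(u\cdot F)\le\kappa$ for every unit vector $u\in\R^n$. Then, with constants $C=C(d,n,\kappa,q)$,
\begin{align*}
\E(\lambda^{-q})&\le C&&\text{for }0<q<\frac{c_d}\kappa-\frac{n-1}2,\\
\big|\E(e^{i\xi\cdot F})\big|&\le C|\xi|^{-q}&&\text{for }0<q<\frac{c_d}\kappa\text{ and }\xi\ne0 .
\end{align*}
In particular $F$ has a density of class $\mathcal C^k$, with bounded derivatives, whenever $k+n<c_d/\kappa$.
\end{thm}

Qualitative forms of this statement are \cite[Theorem 2]{Po}, for the characteristic function in $\W_2$, and \cite[Theorem 4]{HMP}, for the determinant in any chaos. For $n=1$, we see that $\kappa_4(F)\le\frac3{2(k+1)}$ forces a $\mathcal C^k$ density, whatever the order of the chaos. In the Fourier bound, too, $c_d$ cannot be replaced by a constant larger than $6$. Indeed, the variable \eqref{example} has characteristic function $(\E e^{-t^2G^2/(2r)})^r$, which is at least a constant times $|t|^{-r}$ for large $t$.

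\begin{proof}
Theorem \ref{main} applies to each $u\cdot F$. Let $q'<c_d/\kappa$, $\eta>0$ and $0<\epsilon<1$, and fix an $\epsilon^{1+\eta}$-net of the unit sphere with $O(\epsilon^{-(n-1)(1+\eta)})$ points. If $\lambda\le\epsilon^2$ and $\sum_i\Gamma[F_i,F_i]\le\epsilon^{-2\eta}$, then $\Gamma[u\cdot F,u\cdot F]\le4\epsilon^2$ for some $u$ in the net. By hypercontractivity, the second condition fails with probability $O(\epsilon^k)$ for every $k$. So $\PP(\lambda\le\epsilon^2)\le C\epsilon^{2q'-(n-1)(1+\eta)}$. Taking $q'$ close to $c_d/\kappa$ and $\eta$ small gives the first bound.

For the second bound we may take $n=1$ and, as in Step 0, work on $\R^D$. Write $\Gamma=|\nabla F|^2$ and $\partial=\nabla F\cdot\nabla$. Let $\Theta$ be a smooth function which vanishes where $\Gamma\le\epsilon$ and whose derivatives grow at most polynomially. Gaussian integration by parts gives
\[
\E(e^{itF}\Theta)=\frac1{it}\E(e^{itF}\mathcal T\Theta),\qquad
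\mathcal T\Theta=\frac1\Gamma\Big(d\cdot F\,\Theta-\partial\Theta+\Theta\,\frac{\partial\Gamma}\Gamma\Big).
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We claim that $\mathcal T^j(\chi(\Gamma/\epsilon))$ is a linear combination, independent of $D$ and $\epsilon$, of terms
\[
\psi(\Gamma/\epsilon)\,\Gamma^{-j-a}\,P .
\]
Here $\psi$ is smooth, zero on $(-\infty,1]$ and constant on $[2,\infty)$, and $a\ge0$. The factor $P$ is a complete contraction, without self-contractions, of tensors $\nabla^kF$, $k\ge0$, at least $2a$ of which are $\nabla F$.

The claim follows by induction from three remarks. The operator $\partial$ does not decrease the number of factors $\nabla F$. The function $\partial\Gamma=2\nabla^2F(\nabla F,\nabla F)$ has two such factors. Lastly, $\partial(\psi(\Gamma/\epsilon))=\tilde\psi(\Gamma/\epsilon)\,\partial\Gamma/\Gamma$ with $\tilde\psi(x)=x\psi'(x)$.

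Each term is thus bounded by $C\epsilon^{-j}$ times a product of norms $|\nabla^kF|$, whose moments are bounded independently of $D$. Consequently
\[
|\E(e^{itF})|\le\PP(\Gamma\le2\epsilon)+C_{d,j}(|t|\epsilon)^{-j}\le C\epsilon^{q'}+C_{d,j}(|t|\epsilon)^{-j}.
\]
For $|t|\ge1$, take $q<q'<c_d/\kappa$, $\epsilon=|t|^{-q/q'}$ and $j$ large. This gives the second bound, and Fourier inversion gives the density.
\end{proof}

\section{Explicit bounds in a chaos of given order}\label{secexpl}

The constants above come from an argument by contradiction. We end with an estimate in which everything is explicit. Its exponent is still of order $1/\kappa_4(F)$, but it now decreases exponentially with $d$.

\begin{thm}\label{explicit}
Let $F\in\W_d$ with $d\ge2$ and $\E(F^2)=1$. Set $\kappa=\kappa_4(F)$ and $\alpha=1/(2\cdot6^d\kappa)$. For every $t\in\R$,
\[
\max\Big(\big|\E(e^{itF})\big|,\ \E\big(e^{-t^2\Gamma[F,F]/2}\big)\Big)\le(1+\kappa t^2)^{-\alpha}.
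\]
In particular $\|1/\Gamma[F,F]\|_q\le2\cdot6^d$ for every integer $1\le q\le\alpha/2$.
\end{thm}

The proof starts with Weyl differencing, which leads to the Gaussian analogue of the bias of a multilinear form studied over finite fields in \cite{GW}. We also use the sharp gradient identity of \cite{Po}, which turns the Laplace transform of $\Gamma[F,F]$ into a characteristic function.

\begin{proof}
We work on $\R^D$ with the tensor $T$ of Step 1 above.

\step{Step 1) Reduction to a multilinear form}

For independent standard Gaussian vectors $X_j$, put
\[
\varphi(t)=\E\big(e^{itT(X_1,\dots,X_d)}\big)=\E\big(e^{-t^2|T(X_1,\dots,X_{d-1},\cdot)|^2/2}\big).
\]
Let $P$ be a real polynomial of degree at most $k$, whose part of degree $k$ is given by a symmetric $k$-linear form $p$. Write $X=k^{-1/2}(X_1+\dots+X_k)$ and apply the Cauchy--Schwarz inequality once in each $X_j$. With independent copies $X_j'$, we get
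\[
\big|\E(e^{itP(X)})\big|^{2^k}\le\E\exp\big(it\,k!\,k^{-k/2}\,p(X_1-X_1',\dots,X_k-X_k')\big).
\]
We use this with $P=F$ and $k=d$. We also use it with $P=\hat X\cdot\nabla F$ and $k=d-1$, conditionally on an independent copy $\hat X$ of $X$. In the latter case we then average over $\hat X$, using Jensen's inequality and $\E(e^{it\hat X\cdot\nabla F})=\E(e^{-t^2\Gamma[F,F]/2})$.

In both cases the right side becomes $\varphi(t\sqrt{d!}\,(2/k)^{k/2})$. Now $d!\,(2/k)^k\ge(2/e)^k\ge2^{-d}$, and $\varphi\le1$ decreases with $|t|$. So both quantities in the theorem are at most $\varphi(2^{-d/2}t)^{2^{-d}}$.

\step{Step 2) A differential inequality for $\varphi$}

Fix $t>0$. Let $T_j=T(x_1,\dots,x_j,\cdot,\dots,\cdot)$, with $T_0=T$. Let $\E_t$ be the expectation under the probability measure of density $e^{-t^2|T_{d-1}|^2/2}/\varphi(t)$ with respect to the standard Gaussian law of $(x_1,\dots,x_{d-1})$. Put
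\[
r=-t\varphi'(t)/\varphi(t)=t^2\,\E_t|T_{d-1}|^2 .
\]
Given the other variables, $T_{d-1}=B_jx_j$ is linear in $x_j$. So $x_j$ is conditionally a centered Gaussian vector with covariance $\Sigma_j=(I+t^2B_j^{\top}B_j)^{-1}\le I$. It follows that
\[
\E_t\Tr\big((I-\Sigma_j)^2\big)\le\E_t\Tr(I-\Sigma_j)=\E_t\Tr(t^2B_j^\top B_j\Sigma_j)=r .
\]
View $T_{j-1}$ as a matrix $A_j$ whose rows are indexed by its first free index, and let $M_j=A_jA_j^\top$. Then $|T_{j-1}|^2=\Tr M_j$ and $|T_j|^2=x_j^\top M_jx_j$. Since $M_j$ depends on $x_1,\dots,x_{j-1}$ only,
\begin{equation}\label{tele}
\E_t|T_{j-1}|^2-\E_t|T_j|^2=\E_t\Tr\big((I-\Sigma_j)M_j\big)\le\sqrt{r\,\E_t\Tr (M_j^2)} .
\end{equation}

The quantity $\Tr (M_j^2)$ is the fourth power of a Schatten norm of $A_j$, so it is convex in each of $x_1,\dots,x_{j-1}$. A centered Gaussian vector with covariance at most $I$ is dominated, on convex functions, by a standard one. Replacing the variables one at a time, we get $\E_t\Tr (M_j^2)\le\E\Tr (M_j^2)$.

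By Wick's formula, $\E\Tr(M_j^2)$ is a sum of $3^{j-1}$ contractions of four copies of $T$. In each of them, the first two copies share $k$ indices and so do the last two, for some $1\le k\le d-1$. Each contraction is therefore at most $|T\otimes_kT|^2$, which is at most $\kappa/d^2$ by \eqref{kappa}.

Summing \eqref{tele} over $1\le j\le d-1$ gives $1-r/t^2\le\sqrt{Kr}$, with $K=3^d\kappa$. Hence $1-2r/t^2\le Kr$, that is
\[
-\frac{\varphi'(t)}{\varphi(t)}\ge\frac t{2+Kt^2},\qquad\text{and so}\qquad\varphi(t)\le\Big(1+\frac{Kt^2}2\Big)^{-1/(2K)} .
\]
Since $2^{-d-1}K\ge\kappa$, the first assertion follows from Step 1. For an integer $1\le q\le\alpha/2$, we deduce
\[
\E\big(\Gamma[F,F]^{-q}\big)\le\int_0^\infty\frac{x^{q-1}\,dx}{(q-1)!\,(1+2\kappa x)^{\alpha}}=\frac{(2\kappa)^{-q}}{(\alpha-1)\cdots(\alpha-q)}\le(\kappa\alpha)^{-q}.\qedhere
\]
\end{proof}

Theorem \ref{explicit} also applies to chaoses of growing order, a case left open in \cite[\S1.3.1]{HMP}. \emph{If $F_n\in\W_{d_n}$, $d_n\ge2$, have variance one, $\kappa_n=\kappa_4(F_n)\to0$ and $d_n=o(\log(1/\kappa_n))$, then each derivative of the density of $F_n$ exists for large $n$ and converges uniformly to the corresponding derivative of the Gaussian density.}

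Indeed, fix $k\ge0$ and let $t_n=\kappa_n^{-1/(2k+4)}$. The total variation distance from $F_n$ to the normal law is at most $2\sqrt{\kappa_n/3}$ by \cite[Theorem 5.2.6]{NP}, so $|\E(e^{itF_n})-e^{-t^2/2}|\le3\sqrt{\kappa_n}$. We use this for $|t|\le t_n$. For $|t|>t_n$ and $n$ large, Theorem \ref{explicit} and Bernoulli's inequality bound $|\E(e^{itF_n})|$ by $(2(k+1)6^{d_n}/t^2)^{k+1}$. Since $6^{d_n}/t_n\to0$, we get $\int|t|^k\,|\E(e^{itF_n})-e^{-t^2/2}|\,dt\to0$, and Fourier inversion concludes.

\begin{thebibliography}{HMP24}

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BN20]{BN} G. Binyamini and D. Novikov, The Yomdin--Gromov algebraic lemma revisited, arXiv:2009.02082.

\bibitem[Bur08]{Bu} D. Burguet, A proof of Yomdin--Gromov's algebraic lemma, \emph{Israel J. Math.} 168 (2008).

\bibitem[CCL26]{CCL} H. Chen, Y. Chen and Y. Liu, Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors, arXiv:2609.07066.

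\bibitem[CW01]{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001).

\bibitem[ENP25]{ENP} M. Ebina, I. Nourdin and G. Peccati, Optimal local central limit theorems on Wiener chaos, preprint, 2025.

\bibitem[GW11]{GW} W. T. Gowers and J. Wolf, Linear forms and higher-degree uniformity for functions on $\mathbb F_p^n$, \emph{Geom. Funct. Anal.} 21 (2011).

\bibitem[Hal61]{Ha} P. R. Halmos, Shifts on Hilbert spaces, \emph{J. Reine Angew. Math.} 208 (1961).

\bibitem[HMP24]{HMP} R. Herry, D. Malicet and G. Poly, Superconvergence phenomenon in Wiener chaoses, \emph{Ann. Probab.} 52 (2024); arXiv:2303.02628.

\bibitem[Kla17]{Kl} B. Klartag, Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets, arXiv:1702.02315.

\bibitem[Mus02]{Mu} M. Musta\c t\u a, Singularities of pairs via jet schemes, \emph{J. Amer. Math. Soc.} 15 (2002).

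\bibitem[NP12]{NP} I. Nourdin and G. Peccati, \emph{Normal approximations with Malliavin calculus}, Cambridge University Press, 2012.

\bibitem[Pol19]{Po} G. Poly, Regularization along central convergence on second and third Wiener chaoses, arXiv:1905.02784.

\end{thebibliography}

\end{document}
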